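# A short proof of the symplectic contraction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilgert, Manon and Martens proved that every Hamiltonian $K$-space maps continuously and properly onto its symplectic contraction, and symplectomorphically on a dense open set. We give a direct proof. It does not use the universal case $T^*K$, reduction in stages, or the principal cross-section theorem. As a supplement, we give an elementary proof of their companion theorem, that this map is the time-one gradient-Hamiltonian flow of the horospherical degeneration.

## 1. Known results and what is new

The contraction theorem is Theorem 1.1 of Hilgert–Manon–Martens [HMM], who credit some of the ideas to Knutson. Their proof has three stages.

1. They treat $X=T^*K$. Properness is proved by lifting compact sets through successive quotients, and continuity by scaling and pasting (Proposition 4.1).
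2. They pass to general $X$ using the universal property of implosion and reduction in stages (Proposition 4.2).
3. They prove the symplectic statement on the top piece, using the principal cross-section theorem of Lerman–Meinrenken–Tolman–Woodward [LMTW] (Proposition 4.3).

The simplest later treatment I know is Lane's [L]. For manifolds, he identifies the contraction map with the quotient by a stratified null foliation, using the cross-section theorem and singular reduction [SL]. He quotes continuity, properness and surjectivity from [HMM].

The proof in Section 3 makes two simplifications.

- **The topology comes from one parametrisation.** Both $X$ and its contraction are images of $K\times\mu^{-1}(\Delta)$, where $\Delta$ is the closed Weyl chamber, and both map to $X/K$. This replaces stages 1 and 2.
- **No cross-section theorem is needed.** We take the dense open set to be the set where the face of $\Delta$ determined by $\mu$ is locally constant. Its density is elementary, and the moment map equation shows that nothing in it is collapsed. The argument covers all pieces, and needs neither connectedness nor a top piece.

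Under the hypotheses of [HMM], this set is their principal subspace. Section 4 proves this too, so no part of their theorem rests on a quotation of [LMTW]. Section 5 treats the flow theorem [HMM, Theorem 6.1] and is not needed for the main theorem.

Several ingredients are known. The parametrisation over the principal face occurs in [HMM, Proposition 4.3]. The calculations of the fibres and of the two-form occur in [L, §3]. The Hausdorff property of implosion is in [GJS, §2]. All are proved below.

## 2. Definitions and statement

### Standard facts

Let $K$ be a compact connected Lie group with maximal torus $T$ and closed Weyl chamber $\Delta$. Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. For $\xi\in\mathfrak k$, let $K_\xi$ be its stabiliser and put $D_\xi=[K_\xi,K_\xi]$. Both groups are compact and connected.

Each adjoint orbit meets $\Delta$ exactly once. For $\lambda$ in a relatively open face $\tau$ of $\Delta$, the groups $K_\tau=K_\lambda$ and $D_\tau=D_\lambda$ depend only on $\tau$. We have $K_\tau=TD_\tau$, and $D_\tau\subset D_\lambda$ for $\lambda\in\bar\tau$. There is an orthogonal decomposition
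$$\mathfrak k=\mathfrak z\oplus\mathfrak d\oplus\mathfrak m,\qquad \mathfrak z=\operatorname{span}\tau,\quad \mathfrak d=\operatorname{Lie}D_\tau,\quad \mathfrak z\oplus\mathfrak d=\operatorname{Lie}K_\tau .$$
The set $K\tau\cong K/K_\tau\times\tau$ is a submanifold of $\mathfrak k$, with tangent space $\mathfrak d^\perp$ at points of $\tau$.

A continuous map is *proper* if it is closed and has compact fibres. Preimages of compact sets are then compact. We use three facts from general topology [B, I.10 and III.4].

- **(T1)** If a compact group $K$ acts on a Hausdorff space $X$, then the action map $K\times X\to X$ and the orbit map $X\to X/K$ are proper, and $X/K$ is Hausdorff.
- **(T2)** The image of a Hausdorff space under a proper surjection is Hausdorff.
- **(T3)** If $f,g$ are continuous, $g\circ f$ is proper, and the target of $f$ is Hausdorff, then $f$ is proper.

### The contraction

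A *Hamiltonian $K$-space* is a Hausdorff $K$-space $X$ with a locally finite decomposition into connected symplectic manifolds, called pieces, and a continuous equivariant map $\mu:X\to\mathfrak k$ that makes each piece a Hamiltonian $K$-manifold. Our sign convention is $d\mu^a=\omega(a_X,\cdot)$, where $\mu^a=\langle\mu,a\rangle$. It gives $\omega(a_X,b_X)=\langle\mu,[a,b]\rangle$. In [HMM], $X$ is also assumed to be connected and to have a dense piece.

Put $S=\mu^{-1}(\Delta)$. The *implosion* $EX$ is the quotient of $S$ whose classes are the sets $D_{\mu(x)}x$ [GJS]. Its pieces are the manifolds $Y/D_\tau$, where $Y$ is a component of a $D_\tau$-orbit type in the intersection of $\mu^{-1}(\tau)$ with a piece of $X$. The form on $Y/D_\tau$ pulls back to $\omega|_Y$.

Let $E$ be the left implosion of $T^*K$. Write the point $(h,v)$ of [HMM] as $(k,\lambda)=(h^{-1},hv)$. Then $E$ is the quotient of $K\times\Delta$ by $(k,\lambda)\sim(kd,\lambda)$ for $d\in D_\lambda$. Its pieces are $K/D_\tau\times\tau$, with form induced by $-d\langle\lambda,\theta\rangle$, where $\theta=k^{-1}dk$. The torus acts by $t[k,\lambda]=[kt^{-1},\lambda]$, with moment map $-\lambda$.

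The *symplectic contraction* of $X$ is
$$X^{\rm sc}=(EX\times E)/\!/_0T=\{([x],[k,\lambda]):\mu(x)=\lambda\}/T .$$
By this definition there is a continuous surjection
$$p:K\times S\to X^{\rm sc},\qquad p(k,x)=\big[[x],[k,\mu(x)]\big].$$
The group $K\times T$ acts on $X^{\rm sc}$ by $(g,t)\,p(k,x)=p(gk,tx)$, with moment map $(k\mu(x),\mu(x))$.

Since $T/(T\cap D_\tau)$ acts freely on $K/D_\tau$, the pieces of $X^{\rm sc}$ are the manifolds $p(K\times Y)=(K/D_\tau\times Y/D_\tau)/T$. On $K\times Y$ the map $p$ is a submersion, and the reduced form is defined by
$$p^*\omega^{\rm sc}=\omega-d\langle\mu,\theta\rangle. \tag{1}$$

Finally, put $X_\tau=\mu^{-1}(K\tau)$ and $U=\bigcup_\tau\operatorname{int}X_\tau$.

**Theorem A.** *Let $X$ be a Hamiltonian $K$-space.*

**(a)** *The formula $\Phi(kx)=p(k,x)$, for $k\in K$ and $x\in S$, defines a continuous proper surjection $\Phi:X\to X^{\rm sc}$. It intertwines the $K$-actions and their moment maps. Its fibre through $y$ is $D_{\mu(y)}y$.*

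**(b)** *The set $U$ is open and dense, and $\Phi(U)$ is open and $T$-stable. The map $\Phi:U\to\Phi(U)$ is a homeomorphism, and a symplectomorphism on every piece.*

**(c)** *If $X$ has a dense piece, then $U=X_\sigma$ for a face $\sigma$ with $\mu(X)\subset K\bar\sigma$. That is, $U$ is the principal subspace $X_I$ of [HMM].*

The map $\Phi$ is the map $\Phi_X$ of [HMM, §4.4], so Theorem A contains [HMM, Theorem 1.1]. The formulas above also show that the induced $T$-action on $U$ is $t\star kx=ktx$. Its moment map extends continuously to $X$, with image $\mu(X)\cap\Delta$.

## 3. Proof of (a) and (b)

**Step 1: fibres.** Let $x,x'\in S$ and $\lambda=\mu(x)$. We claim that
$$p(k,x)=p(k',x')\iff k'x'\in kD_\lambda x. \tag{2}$$
The left side says that $x'\in tD_\lambda x$ and $k'\in kt^{-1}D_\lambda$ for some $t\in T$. This implies the right side, because $T$ normalises $D_\lambda$.

Conversely, suppose $k'x'=kdx$ with $d\in D_\lambda$, and put $g=k'^{-1}kd$. Then $x'=gx$, so $g\lambda\in\Delta$ and hence $g\in K_\lambda$. Choose $t\in T$ with $g\in tD_\lambda$. Then $x'\in tD_\lambda x$ and $k'=kdg^{-1}\in kt^{-1}D_\lambda$.

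By (2), $\Phi$ is well defined and has the stated fibres. It is surjective because $p$ is. Its formula shows that it is equivariant and preserves the moment map.

**Step 2: continuity.** The map $q:K\times S\to X$, $q(k,x)=kx$, is surjective. It is closed by (T1), since $S$ is closed. So $q$ is a quotient map. As $\Phi\circ q=p$ is continuous, so is $\Phi$.

**Step 3: properness.** Under $S\to EX$, a closed set $A$ has saturation
$$\bigcup_\tau D_\tau\big(A\cap\mu^{-1}(\bar\tau)\big),$$
which is closed by (T1). The fibres are compact, so $EX$ is Hausdorff by (T2). The same argument applies to $E$. Hence $X^{\rm sc}$ is Hausdorff by (T1).

The $T$-invariant map $EX\to X/K$ induces a continuous map $\rho:X^{\rm sc}\to X/K$, with $\rho(p(k,x))=Kx$. The composite $\rho\circ\Phi$ is the orbit map, which is proper. By (T3), $\Phi$ is proper. This proves (a).

**Step 4: the set $U$.** Let $O\subset X$ be open and nonempty. Among the faces $\tau$ for which $X_\tau$ meets $O$, choose one of largest dimension. Then $O\cap X_\tau$ is the complement in $O$ of the closed sets $\mu^{-1}(K\bar\tau')$, where $\tau'$ runs over the other such faces. So $O\cap X_\tau$ is open, and $O$ meets $U$. Thus $U$ is dense.

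Since $U$ is open and $K$-stable, $\Phi(U)=\rho^{-1}(U/K)$ is open and $T$-stable. Its preimage is $U$, so $\Phi:U\to\Phi(U)$ is a closed map.

**Step 5: nothing in $U$ is collapsed.** Let $M$ be the intersection of a piece with $\operatorname{int}X_\tau$, and put $Y=M\cap S$. Then $M$ is a Hamiltonian $K$-manifold and $\mu(M)\subset K\tau$. At a point of $Y$, therefore, $d\mu$ takes values in $\mathfrak d^\perp$. This means that
$$\omega(a_X,\cdot)=d\mu^a=0\qquad\text{for all }a\in\mathfrak d .$$
So $D_\tau$ fixes $Y$ pointwise. By (2), $\Phi$ is injective on $U$. By Step 4, it is a homeomorphism onto $\Phi(U)$.

**Step 6: the forms.** The set $Y$ is a fibre of the equivariant smooth map $M\to K\tau\to K/K_\tau$. Hence $Y$ is a submanifold, and $q:K\times Y\to M$ is a surjective submersion. Also, $Y$ has a single $D_\tau$-orbit type and is open in the intersection of its piece with $\mu^{-1}(\tau)$. So $p$ is a submersion on $K\times Y$, and (1) applies. The two submersions have the same fibres, so $\Phi:M\to\Phi(M)$ is a diffeomorphism.

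At $(1,x)\in K\times Y$,
$$\begin{aligned}
q^*\omega\big((a,u),(b,w)\big)&=\omega(a_X+u,\;b_X+w)\\
&=\omega(u,w)+d\mu^a(w)-d\mu^b(u)+\langle\mu,[a,b]\rangle\\
&=\big(\omega-d\langle\mu,\theta\rangle\big)\big((a,u),(b,w)\big),
\end{aligned}$$
because $d\theta(a,b)=-[a,b]$. Both sides are invariant under left translation in $K$. Thus $q^*\omega=p^*\omega^{\rm sc}=q^*\Phi^*\omega^{\rm sc}$, and so $\omega=\Phi^*\omega^{\rm sc}$ on $M$. This proves (b). ∎

## 4. Proof of (c)

It remains only to identify $U$. The following lemma is part of the principal cross-section theorem. Our proof combines the cross-section of Guillemin–Sternberg [GS] with a codimension count in the spirit of [LMTW].

**Lemma 1.** *In a connected Hamiltonian $K$-manifold $M$, only one of the sets $M_\tau$ has interior points.*

*Proof.* Call a set *thin* if it is covered by countably many submanifolds of codimension at least two. By transversality, a closed thin set cannot disconnect $M$. So it suffices to show that each $M_\tau\setminus\operatorname{int}M_\tau$ is thin: the disjoint union of the open sets $\operatorname{int}M_\tau$ is then connected.

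Let $N$ be the set of points at which $\mu^a=0$ for all $a\in\mathfrak m$ and the form $\omega(a_M,b_M)=\langle\mu,[a,b]\rangle$ is nondegenerate on $\mathfrak m$. By this nondegeneracy, $N$ is a $K_\tau$-stable submanifold, and $T_xN$ is the symplectic complement of the symplectic subspace $\mathfrak m\cdot x$. So $N$ is symplectic, and $K\times_{K_\tau}N\to M$ is a local diffeomorphism.

Let $\mu_{\mathfrak d}:N\to\mathfrak d$ be the $\mathfrak d$-component of $\mu$. The set $Z=\mu^{-1}(\tau)$ is an open subset of $\mu_{\mathfrak d}^{-1}(0)$, and $M_\tau=KZ$. It therefore suffices to show that $Z\setminus\operatorname{int}_NZ$ is thin in $N$. Let $x$ belong to this set.

- Suppose $D_\tau$ moves $x$. The orbit has dimension at least two, because a compact semisimple Lie algebra has no subalgebra of codimension one (the orthogonal line would be central). So $\mu_{\mathfrak d}$ has rank at least two at $x$. Near $x$, the set $Z$ then lies in a submanifold of codimension two.
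- Suppose $D_\tau$ fixes $x$. The component of $N^{D_\tau}$ through $x$ is a symplectic submanifold, so it has even codimension. By equivariance, $\mu_{\mathfrak d}$ vanishes on it. Its codimension is not zero, since $x$ is not interior to $Z$. ∎

Apply the lemma to the dense piece of $X$. It shows that only one set $X_\sigma$ has interior points. By Step 4, $X_\sigma$ is dense, so $\mu(X)\subset K\bar\sigma$. Since $K\sigma$ is open in $K\bar\sigma$, the set $X_\sigma$ is open and equals $U$. This completes the proof of Theorem A. ∎

## 5. Supplement: the gradient-Hamiltonian flow

### Setting

Let $G=K_{\mathbb C}$, let $\Lambda^+\subset\Delta$ be the dominant weights, and let $h\in\mathfrak t$ be a regular dominant cocharacter. Choose finitely many pairs $(\lambda_\ell,n_\ell)$ which, together with $(0,1)$, generate the monoid
$$\{(\lambda,n)\in\Lambda^+\times\mathbb Z:\ n\ge\langle\lambda,h\rangle\}.$$
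Let $V_\ell$ be the unitary irreducible representation of highest weight $\lambda_\ell$. Put $V=\bigoplus V_\ell$, and regard $G$ as a closed subvariety of $\operatorname{End}V$. Let $z^{\mathbf n}$ act on $V_\ell$ by $z^{n_\ell}$.

Let $\mathcal G\subset\mathbb C\times\operatorname{End}V$ be the closure of
$$\mathcal G^\times=\{(z,z^{\mathbf n}g):z\ne0,\ g\in G\}.$$
Write $\pi(z,A)=z$, and regard the points of a fibre $\mathcal G_z$ as matrices. This is the horospherical degeneration of $G$, in the matrix embedding of [HMM, §§3, 5]. Its Kähler form is $d\beta$, where
$$\beta=\tfrac12\operatorname{Im}(\bar z\,dz+\operatorname{tr}A^*dA).$$

The gradient-Hamiltonian field $v_\pi=-\nabla\operatorname{Re}\pi/\|\nabla\operatorname{Re}\pi\|^2$ is the field orthogonal to the fibres with $d\pi(v_\pi)=-1$. The embedding in [HMM] omits the coordinate $z$. This changes neither $v_\pi$ nor the forms on the fibres.

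The actions $A\mapsto kA$ and $A\mapsto Ak^{-1}$ have moment maps
$$\mu_L^a=-\tfrac12\operatorname{Im}\operatorname{tr}(AA^*a),\qquad \mu_R^a=\tfrac12\operatorname{Im}\operatorname{tr}(A^*Aa).$$

Let $X$ be a semi-projective $G$-variety, with the Kähler structure of a linearised embedding. As in [HMM, §6], we present its horospherical degeneration as the Kähler quotient
$$\mathcal X=\{\mu+\mu_L=0\}/K\qquad\text{of }X\times\mathcal G .$$
It carries the residual right action of $K$, and $\mathcal X_0=X^{\rm hc}$. We identify $X$ with $\mathcal X_1$ by $x\mapsto[x,P]$, where $P\in G$ is the positive definite matrix with $\mu_R(P)=\mu(x)$.

**Theorem B** ([HMM, Theorem 6.1]). *There is a continuous map $F:[0,1]\times X\to\mathcal X$ with the following properties.*

- *$F_1$ is the identification $X\cong\mathcal X_1$.*
- *For every $x$, the curve $t\mapsto F_{1-t}(x)$, $0\le t<1$, is an integral curve of $v_\pi$.*
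- *$F_0=\Psi\circ\Phi$ for an isomorphism $\Psi:X^{\rm sc}\to X^{\rm hc}$ of Hamiltonian $K$-spaces.*

As in [HMM], we use a positive section of the moment map [MT] and the conservation of moment maps along the flow [NNU]. A single convex cone replaces the structure theory of the Vinberg monoid.

A symmetry argument also replaces the comparison with the determinant flow in [HMM, Proposition 5.5]. That step needs replacing, since the tangency asserted there can fail. For $\mathrm{SL}_2$, minimal generators give the embedding $A\mapsto\operatorname{diag}(A,\det A)$. The gradient of $\operatorname{Re}\det$ at the identity is $I_3$, which is not of the form $\operatorname{diag}(A',\operatorname{tr}A')$.

### Birch's theorem

The next lemma is classical; see [PS, §2]. We include a proof of the weighted form that we need.

**Lemma 2.** *Let finitely many vectors $u_j$ in a Euclidean space generate a cone $C$, and let $c_j>0$. Let $B$ be the closure of the set of all tuples $(c_je^{\langle u_j,H\rangle})_j$. Then $b\mapsto\frac12\sum b_j^2u_j$ is a homeomorphism $B\to C$. Over the relative interior of a closed face $Q$, its inverse is smooth and has the form*
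$$b_j=c_je^{\langle u_j,H\rangle}\ \text{ if }u_j\in Q,\qquad b_j=0\ \text{ otherwise}.$$

*Proof.* Put $y_j=b_j^2/2$ and rename $c_j$ and $H$. The map becomes $y\mapsto\sum y_ju_j$.

Write a relative interior point of $Q$ as $\xi=\sum m_ju_j$, with $m_j>0$ for $u_j\in Q$ and $m_j=0$ otherwise. On $\operatorname{span}Q$, the function
$$H\mapsto\sum_{u_j\in Q}\big(c_je^{\langle u_j,H\rangle}-m_j\langle u_j,H\rangle\big)$$
tends to $+\infty$ at infinity and has positive definite Hessian. So it has a unique critical point, which depends smoothly on $\xi$. This gives a unique point of the stated form over $\xi$. To see that it lies in $B$, add to $H$ large multiples of an outer normal exposing $Q$.

Conversely, let $y\in B$ lie over $\xi$. Since $Q$ is a face, $y_j=0$ for $u_j\notin Q$. Whenever $m'\ge0$ and $\sum m_j'u_j=\xi$, the identity $\prod(y_j/c_j)^{m_j}=\prod(y_j/c_j)^{m'_j}$ holds on $B$, with $0^0=1$. Taking $m'=y$ shows that $y_j>0$ for $u_j\in Q$. Passing to the limit in the logarithms of these coordinates shows that $y$ has the stated form.

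It remains to prove properness. If $\xi$ stays bounded, we can write $\xi=\sum m_ju_j$ with bounded $m_j\ge0$. If $y=(c_je^{\langle u_j,H\rangle})_j$ lies over $\xi$, pairing with $H$ gives
$$\sum(y_j-m_j)\log(y_j/c_j)=0.$$
Each term is uniformly bounded below, hence also above. So $y$ stays bounded, and this bound passes to the closure. ∎

### The flow on the group

**Lemma 3.** *There are maps $s_t:\mathfrak k\to\mathcal G_t$ for $t\ge0$, jointly continuous, equivariant for conjugation, smooth on each face of $\Delta$, and with positive semidefinite values, such that:*

1. *$\mu_R(s_t(\xi))=\xi=-\mu_L(s_t(\xi))$.*
2. *For $k\in K$, we have $ks_0(\xi)=s_0(\xi)$ if and only if $k\in D_\xi$.*
3. *$\mathcal G_0=Ks_0(\mathfrak k)$, and its $G\times G$-orbits are the sets $Ks_0(\tau)K$.*
4. *The curve $t\mapsto s_{1-t}(\xi)$, $0\le t<1$, is an integral curve of $v_\pi$.*

*Proof.* **Construction and (1).** Choose orthonormal weight bases of the $V_\ell$. If the $j$th basis vector of $V$ lies in $V_\ell$ and has weight $\nu_j$, put $\delta_j=n_\ell$ and $u_j=(\nu_j,\delta_j)$. Put $u_0=(0,1)$. The set
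$$B^\circ=\{(t,t^{\mathbf n}e^{-iH}):t>0,\ H\in\mathfrak t\}$$
has coordinates $b_j=e^{\langle u_j,(H,\log t)\rangle}$, where $b_0=t$ and the other $b_j$ are the diagonal entries. On its closure $B$ we have $\mu_R=\frac12\sum_{j\ge1}b_j^2\nu_j$. The $u_j$ generate the cone
$$C=\{(\xi,r)\in\mathfrak t\times\mathbb R:\ r\ge\max_{w\in W}\langle w\xi,h\rangle\},$$
where $W$ is the Weyl group. Indeed, they lie in $C$, they form a $W$-stable set, and they generate its part over $\Delta$.

Identify $B$ with $C$ by Lemma 2. Then $\mu_R$ becomes the projection to $\mathfrak t$, whose fibres are vertical half-lines. Since $u_0$ is interior, $b_0$ vanishes exactly at the endpoint of each half-line. For $t>0$, apply Lemma 2 to the $\nu_j$, which generate $\mathfrak t$ as a cone, with $c_j=t^{\delta_j}$. It shows that $b_0$ takes the value $t$ exactly once on each half-line.

So $b_0$ increases strictly from $0$ to $\infty$ along each half-line. Hence $(b_0,\mu_R):B\to[0,\infty)\times\mathfrak t$ is a homeomorphism. Let $s_t(\xi)$ be its inverse, which is $W$-equivariant.

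For $t>0$, write $s_t(\xi)=t^{\mathbf n}e^{-iH}$. Every root reflection fixing $\xi$ fixes $H$, so $K_\xi$ commutes with $s_t(\xi)$. By continuity this also holds for $t=0$. Thus $s_t(k\lambda)=ks_t(\lambda)k^{-1}$ extends $s_t$ to $\mathfrak k$. The extension is jointly continuous, as in Step 2, and satisfies (1).

**(2).** Let $\lambda\in\tau$. The smallest face of $C$ containing $(\lambda,\langle\lambda,h\rangle)$ is the graph of $\langle\cdot,h\rangle$ over $\bar\tau$. Since $h$ is regular, the $u_j$ in this face come exactly from the highest weight vectors $v_\ell$ with $\ell$ in
$$J_\tau=\{\ell:\ \lambda_\ell\in\bar\tau,\ n_\ell=\langle\lambda_\ell,h\rangle\}.$$
By Lemma 2, these vectors span the image of $s_0(\lambda)$, and each $s_t$ is smooth on $\tau$.

If $ks_0(\lambda)=s_0(\lambda)$, applying $\mu_L$ gives $k\in K_\tau$. The group $K_\tau$ commutes with $s_0(\lambda)$, so it acts on each of these $v_\ell$ by the character of weight $\lambda_\ell$. These weights generate $\Lambda^+\cap\bar\tau$, and hence generate the character group of $K_\tau$. Their common kernel is therefore $D_\tau$. Conjugation gives (2) for all $\xi$.

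**(3).** Let $\zeta\in U(1)$ act by $(z,A)\mapsto(\zeta z,\zeta^{\mathbf n}A)$. The decomposition $G=Ke^{i\mathfrak t}K$ gives $\mathcal G^\times=U(1)KB^\circ K$. By compactness, $\mathcal G=U(1)KBK$. On $s_0(\Delta)$, the element $e^{i\vartheta}\in U(1)$ acts in the same way as $\exp(\vartheta h)\in T$. So $\mathcal G_0=Ks_0(\Delta)K=Ks_0(\mathfrak k)$.

The set $Ks_0(\tau)K$ consists of the points of $\mathcal G_0$ whose nonzero blocks are indexed by $J_\tau$, so it is $G\times G$-stable. It is a single orbit because, by Lemma 2, $s_0(\tau)$ lies in one orbit of $e^{i\mathfrak t}$.

**(4).** The field $v_\pi$ is proportional to the Hamiltonian field of the $K\times K$-invariant function $\operatorname{Im}\pi$. So it conserves $\mu_L$ and $\mu_R$.

It is also invariant under $K\times K$ and under $(z,A)\mapsto(\bar z,A^*)$, since these are isometries of $\mathcal G^\times$ preserving $\operatorname{Re}\pi$. The set $B^\circ$ is a component of the common fixed set of this involution and of conjugation by $T$. So the flow preserves $B^\circ$.

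The trajectory from $s_1(\lambda)$ therefore stays in $B^\circ$, with $\mu_R=\lambda$ and $\pi=1-t$ at time $t$. It must be $s_{1-t}(\lambda)$. This curve stays in a compact subset of $\mathcal G^\times$ for $0\le t\le1-\varepsilon$, so the trajectory exists for $0\le t<1$. Conjugation gives (4) for all $\xi$. ∎

### Proof of Theorem B

Put
$$F_t(x)=[x,\,s_t(\mu(x))].$$
This is continuous, and $F_1$ is the given identification.

Let $M$ be a piece of $X$. On $M\times\mathcal G^\times$, the gradient $(0,\nabla\operatorname{Re}\pi)$ is invariant, tangent to the zero level of $\mu+\mu_L$, and orthogonal to the free $K$-orbits. It therefore projects, with the same norm, to the gradient on the Kähler quotient. By Lemma 3(4), $t\mapsto F_{1-t}(x)$ is an integral curve of $v_\pi$.

By Lemma 3(1) and (3), $F_0$ maps onto $\mathcal X_0$. It is $K$-equivariant and preserves the moment map. By Lemma 3(2), its fibre through $x$ is $D_{\mu(x)}x$. It is proper by (T3), applied with the map $\mathcal X_0\to X/K$. Thus $F_0$ and $\Phi$ are quotient maps with the same fibres. Hence $F_0=\Psi\circ\Phi$ for an equivariant homeomorphism $\Psi$ preserving the moment maps.

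Finally, for $\mu(x)\in\tau$,
$$\Psi(p(k,x))=[x,\,s_0(\mu(x))k^{-1}].$$
This representative has stabiliser $K_x\cap D_\tau$. By the slice theorem, classifying these stabilisers up to conjugacy in $K$ or in $D_\tau$ gives the same connected components. Together with Lemma 3(3), this shows that $\Psi$ maps pieces onto pieces. The formula shows that it is smooth on each.

Since $\operatorname{tr}(s_0\,ds_0)$ is real, $\beta$ pulls back to $-\langle\mu,\theta\rangle$ under $(k,x)\mapsto s_0(\mu(x))k^{-1}$. So the reduced form on $\mathcal X_0$ pulls back to $\omega-d\langle\mu,\theta\rangle$. By equation (1), $\Psi$ preserves the forms. On each piece it is then a bijective immersion, hence a symplectomorphism. ∎
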